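\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\title[Detection for connective $KO$-theory]{On detection for connective $KO$-theory of finite groups and classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\KO}[1]{KO\{#1\}}
\newcommand{\KU}[1]{KU\{#1\}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\begin{abstract}
Powell proved that the cohomology of an elementary abelian $2$-group with respect to any connective cover of $KO$ is detected by periodic $K$-theory and ordinary cohomology. All finite groups with this property are determined here, in cohomology and in homology: their Sylow $2$-subgroups are cyclic or elementary abelian and their other Sylow subgroups are cyclic. At the prime $2$, Powell's theorem is also extended to all products of orthogonal, unitary and symplectic groups. Corresponding classifications are obtained for $ku$ and for spin bordism.
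\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$, the groups $KO\langle m\rangle^*(BG)$ interpolate between the cohomology of $G$ and its representation theory. A basic question is whether these two sources of information suffice, namely whether
\[
KO\langle m\rangle^*(BG)\longrightarrow KO^*(BG)\oplus H^{*+m}(BG;\pi_mKO)
\]
is injective whenever $\pi_mKO\neq0$. This property is called \emph{detection}. For elementary abelian $2$-groups it was proved by Bruner and Greenlees \cite{bg2} when $m=0$, and by Powell \cite[Theorem 9.1]{powell} for all $m$. When it holds for all $m$, it gives a description of $KO\langle m\rangle^*(BG)$ as a pullback \cite[Theorem 2.10]{powell}.

The main result here (Theorem \ref{thm:main}) answers the question for every finite group: \emph{detection holds for all $m$ if and only if the Sylow $2$-subgroups of $G$ are cyclic or elementary abelian and the Sylow subgroups of odd order are cyclic}. The same condition governs detection in homology, and it is already forced by detection for $ko\langle1\rangle$ or $ko\langle2\rangle$ alone. For $ku$, detection holds if and only if $G$ contains neither $\zed/4\times\zed/2$ nor $\zed/p\times\zed/p$ with $p$ odd (Theorem \ref{thm:ku}). At the prime $2$, the spin bordism of $BG$ is determined by $KO$-characteristic classes and Stiefel--Whitney classes precisely when the Sylow $2$-subgroups are cyclic or elementary abelian (Corollary \ref{cor:spin}).

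Detection is more common for groups of positive dimension. Theorem \ref{thm:classical} establishes it at the prime $2$, for all $m$, for \emph{every finite product of the groups $O(k)$, $SO(2k+1)$, $U(k)$ and $Sp(k)$}. Powell's theorem is the case $O(1)^r$.

Earlier work treats particular families. Cyclic, quaternion and dihedral groups are studied in \cite{bb,bg1,bg2} and semidihedral groups in \cite{rodtes}; Section \ref{sect:positive} overlaps with these calculations and gives short direct proofs of what is needed. For elementary abelian $2$-groups, Ricka \cite{ricka} proved a height two form of detection for the slice tower of Real $K$-theory, and a treatment of homology was announced in \cite{powell}. Splittings of $ku\wedge BO(k)$ and $ku\wedge BSO(2k+1)$ are due to Wilson and Yan \cite{wy} and to Wu \cite{wu}. The real splittings used below follow the method of Anderson, Brown and Peterson \cite{abp}, together with ideas of Ossa, Stolz, Yu and Bruner on smash powers of $B\zed/2$ (see \cite{ossa,bruner_idem}).

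Detection does not pass formally to subgroups; indeed, every finite group embeds in an orthogonal group. The classification therefore requires undetected classes on $BG$ itself. These are built from characteristic classes of a faithful representation, and subgroups are used only to show that they are non-zero. A subgroup $\zed/4\times\zed/2$ yields more classes than periodic $K$-theory can accommodate (Section \ref{sect:growth}), whereas a subgroup $D_8$ or $Q_8$ yields undetected multiples of $\eta$ (Section \ref{sect:eta}). Homology is reduced to cohomology by Anderson duality (Proposition \ref{prop:duality}).

\section{Detection and duality}\label{sect:detect}

Homology and cohomology are reduced and $\field=\field_2$. Let $F$ be $KO$ or $KU$, and let $(a_n)_{n\in\zed}$ enumerate in increasing order the degrees in which $\pi_*F\neq0$, with $a_0=0$. Following \cite{powell}, set $E_n=F\{n\}:=F\langle a_n\rangle$. Thus $\KO0,\dots,\KO3$ are $ko$, $ko\langle1\rangle$, $ko\langle2\rangle$, $ko\langle4\rangle$, and $\KU n=\Sigma^{2n}ku$. There are maps $f_n:E_n\to F$ and cofibre sequences
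\[
E_{n+1}\longrightarrow E_n\xrightarrow{\ c_n\ }C_n\xrightarrow{\ \delta_n\ }\Sigma E_{n+1},
\qquad C_n=\Sigma^{a_n}H(\pi_{a_n}F).
\]
Suspensions of maps are suppressed, and $\theta_n:=c_{n+1}\delta_n$.

\begin{defn}
\emph{Level $n$ detection} holds for a spectrum $X$ if
\[
(f_n,c_n):E_n^*(X)\to F^*(X)\oplus C_n^*(X)
\]
is injective. \emph{Homological} detection is the same condition in homology. The \emph{$2$-primary} versions are obtained by localizing the tower at $2$.
\end{defn}

These conditions depend only on $n$ modulo $4$ for $KO$, and are independent of $n$ for $KU$. They pass to suspensions, wedges and retracts. They hold for the sphere, so that disjoint basepoints make no difference.

\begin{lem}\label{lem:criterion}
(Cf. \cite[Section 2]{powell}.) If $X$ is bounded below, detection holds at all levels if and only if $\im c_n=\Ker\theta_n$ in $C_n^*(X)$ for all $n$.
\end{lem}

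\begin{proof}
If $\theta_nu=0$, then $\delta_nu$ is killed by $f_{n+1}$ and $c_{n+1}$. Detection therefore gives $\delta_nu=0$, so that $u\in\im c_n$.

Conversely, suppose that $0\neq x\in E_n^d(X)$ is killed by $f_n$ and $c_n$. In degree $d$, $f_m$ is an isomorphism for $m\ll0$. Hence, for some $m\leq n$, the image $x_m\in E_m^d(X)$ is non-zero and maps to zero in $E_{m-1}^d(X)$. Write $x_m=\delta_{m-1}u$. Then $\theta_{m-1}u=c_mx_m=0$, so $u\in\im c_{m-1}$ and $x_m=0$, a contradiction.
\end{proof}

Call $X$ \emph{of finite torsion type} if it is bounded below and each of its integral homology groups is finite; an example is $\Sigma^\infty BG$, for $G$ finite. Such an $X$ has a model with finite skeleta, and the inclusions $X^{(k)}\to X^{(k+1)}$ are rationally trivial. If $E$ has finitely generated homotopy groups, it follows that $E^d(X)=\lim_kE^d(X^{(k)})$ and that this group is profinite. Localizing $E$ at $2$ selects its pro-$2$ factor.

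\begin{nota}
Write $\calh_n^d(X)$ for the subquotient $\Ker\theta_n/\im\theta_{n-1}$ of the group $C_n^d(X)=H^{d+a_n}(X;\pi_{a_n}F)$.
\end{nota}

\begin{lem}\label{lem:lift}
Let $X$ be of finite torsion type, and let $u\in C_n^d(X)$ satisfy $\theta_nu=0$. If $\calh_m^{d+1}(X)=0$ for all $m\geq n+2$, then $u\in\im c_n$. In particular, if $\calh_m^d(X)=0$ for all $m$ and all odd $d$, detection holds at all levels.
\end{lem}

\begin{proof}
The class $w=\delta_nu\in E_{n+1}^{d+1}(X)$ lifts to $E_{n+2}$. Suppose that it lifts to $w_m\in E_m^{d+1}(X)$, with $m\geq n+2$. By hypothesis, $c_mw_m=\theta_{m-1}u'$ for some $u'$. Then $w_m-\delta_{m-1}u'$ is another lift of $w$, and it lifts to $E_{m+1}$. Thus $w$ lifts to every $E_m$. It consequently vanishes on every skeleton, and so is zero.

For the last statement, an element of $\Ker\theta_n$ of even degree $d$ lifts by the above, and one of odd degree lies in $\im\theta_{n-1}\subset\im c_n$. Now apply Lemma \ref{lem:criterion}.
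\end{proof}

\begin{prop}\label{prop:duality}
Let $X$ be of finite torsion type. For $KO$, homological level $n$ detection is equivalent to level $3-n$ detection. For $KU$, homological detection is equivalent to detection. The same holds for the $2$-primary versions.
\end{prop}

\begin{proof}
There is a cofibre sequence $E_m\to F\vee C_m\to\tau_{\leq a_m}F$, where $\tau_{\leq a}$ denotes the Postnikov section. Hence level $m$ detection is equivalent to the surjectivity of
\begin{equation}\label{eqn:onto}
F^*(X)\oplus C_m^*(X)\to(\tau_{\leq a_m}F)^*(X).
\end{equation}
Let $I$ denote Anderson duality. For any $E$, the groups $E_*(X)$ are torsion, so that $(IE)^{d+1}(X)\cong\mathrm{Hom}(E_d(X),\mathbb{Q}/\zed)$ naturally. Homological level $n$ detection is thus equivalent to the surjectivity of
\begin{equation}\label{eqn:dual}
(IF)^*(X)\oplus(IC_n)^*(X)\to(IE_n)^*(X).
\end{equation}
The spectrum $IC_n$ has a single homotopy group, in degree $b_n$, where $b_n=-a_n$ if $\pi_{a_n}F=\zed$ and $b_n=-a_n-1$ otherwise. The sequence $(b_n)$ is strictly decreasing. Therefore $IF\to IE_n$ is the Postnikov section $\tau_{\leq b_n}$, and $IC_n\to IE_n$ is the inclusion of its top layer.

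By a theorem of Anderson (see \cite{hs}), $IKO\simeq\Sigma^{-4}KO$ and $IKU\simeq KU$. Since $b_n=a_{3-n}-4$ for $KO$ and $b_n=a_{-n}$ for $KU$, the map \eqref{eqn:dual} is a shift of \eqref{eqn:onto}, with $m=3-n$ and $m=-n$ respectively. For the $2$-primary statement, replace $X$ by $X_{(2)}$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $G$ be a finite group with Sylow subgroups $S_p$. If level $n$ detection holds for every $BS_p$, it holds for $BG$. If it holds for $BS_2$, its $2$-primary version holds for $BG$.
\end{lem}

\begin{proof}
The spectrum $\Sigma^\infty BG$ is the wedge of its localizations at the primes $p$, and the transfer makes each of these a retract of $\Sigma^\infty BS_p$.
\end{proof}

\section{Background on the Postnikov towers of $K$-theory}

Write $\rho$ for reduction modulo $2$ and $\beta$ for the integral Bockstein. For $KU$, $\theta_n=\beta Sq^2\rho$. For $KO$,
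\[
\theta_0=Sq^2\rho,\qquad\theta_1=Sq^2,\qquad\theta_2=\beta Sq^2,
\]
and $\theta_3$ is an integral operation of degree $5$. The maps $c_n$ are surjective in mod-$2$ cohomology, so that $\KO{n+1}\to\KO n$ is zero in mod-$2$ homology and cohomology. These facts are recalled in \cite[Section 4]{powell}.

\begin{thm}\label{thm:powell}
\cite[Theorems 4.2 and 9.1]{powell} For an elementary abelian $2$-group $V$, detection holds for $BV$ at all levels, for both $KO$ and $KU$.
\end{thm}

The following lifts of the cofibre sequence $\Sigma KO\xrightarrow{\eta}KO\to KU\to\Sigma^2KO$ are due to Bruner \cite{bruner_post}.

\begin{lem}\label{lem:eta}
\
\begin{enumerate}
\item Complexification lifts to $ko$-module maps $\kappa:\KO n\to\KU n$ for $n=0,1,2$, compatible with the towers. There is a cofibre sequence
\[
\Sigma\KO1\to\KO2\xrightarrow{\kappa}\KU2\xrightarrow{R}\Sigma^2\KO1,
\]
in which $R$ factors through $\Sigma^2\KO2$.
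\item The map $\eta$ lifts to $\lambda:\Sigma\KO2\to\KO3$, and $\rho c_3\lambda=Sq^1c_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The lifts of $\eta$, and of complexification for $n=0,1$, exist by connectivity. The cofibre of $\Sigma\KO1\to\KO2$ maps to $KU$. This map is an isomorphism on $\pi_i$ for $i\geq3$, by the five lemma, and the lower homotopy groups of the cofibre vanish because $\eta^2\neq0$. The cofibre is thus $\KU2$. The compatibility and the factorization of $R$ again follow from connectivity.

The class $\rho c_3\lambda$ is either $0$ or $Sq^1c_2$. Let $\mu:M=S^2\cup_2e^3\to\KO2$ extend the generator of $\pi_2$. Its image in $KO^0(M)$ is non-zero, and $\eta$ acts injectively on $KO^0(M)$, since $KU^{-2}(M)=0$. So $\lambda\mu$ is non-zero in $[\Sigma M,\KO3]\cong H^4(\Sigma M;\zed)\cong H^4(\Sigma M;\field)$, which proves (2).
\end{proof}

\section{Cyclic groups and $2$-groups of maximal class}\label{sect:positive}

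\begin{prop}\label{prop:cyclic}
If $S$ is a cyclic $p$-group, $KO$-detection holds for $BS$ at all levels.
\end{prop}

\begin{proof}
The integral cohomology is concentrated in even degrees, so Lemma \ref{lem:lift} applies if $p$ is odd. By Theorem \ref{thm:powell}, it remains to treat $|S|=2^k\geq4$. Then $H^*(BS_+;\field)=\Lambda(x)\otimes\field[y]$, with $|x|=1$ and $|y|=2$. The class $y$ is integral, $\beta$ is injective in odd degrees, and $Sq^2(x^\epsilon y^j)=jx^\epsilon y^{j+1}$.

Let $d$ be odd. For $n\equiv0,3\pmod4$, $C_n^d(BS)=0$. For $n\equiv1$, the cycles are the classes $y^{2j}=Sq^2(y^{2j-1})$, $j\geq1$, which are boundaries. For $n\equiv2$, the cycles are the classes $xy^{2j}$, which are boundaries if $j\geq1$. Thus the only non-zero groups $\calh_n^d(BS)$ with $d$ odd are generated by $x\in H^1(BS;\field)$, with $n\equiv2$.

The class $x$ is inflated from a $\theta_2$-cycle on $B\zed/2$. It therefore lies in $\im c_n$, by Theorem \ref{thm:powell} and Lemma \ref{lem:criterion}. Hence $\Ker\theta_n=\im c_n$ for $d$ odd. If $u\in C_n^d(BS)$ is a non-zero cycle with $d$ even, then $d+a_n\geq1$. For $m\geq n+2$ one has $d+1+a_m>1$, so that $\calh_m^{d+1}(BS)=0$. Lemmas \ref{lem:lift} and \ref{lem:criterion} complete the proof.
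\end{proof}

Dihedral groups are understood to have order at least $8$.

\begin{prop}\label{prop:maxclass}
If $S$ is a cyclic $p$-group or a generalized quaternion, dihedral or semidihedral $2$-group, $KU$-detection holds for $BS$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lift}, it suffices to show that $\beta Sq^2\rho$ is injective on $H^{\mathrm{odd}}(BS;\zed)$. This group vanishes in the cyclic and quaternion cases. For $V=(\zed/2)^2$, the map $\rho$ is injective and identifies $H^{\mathrm{odd}}(BV;\zed)$ with $\field[x_1^2,x_2^2]\cdot(x_1^2x_2+x_1x_2^2)$, on which $Sq^3$ is injective. It is thus enough to prove, for $S$ dihedral or semidihedral and $i$ odd, that a class $u\in H^i(BS;\zed)$ which restricts to zero on all four-subgroups is zero.

This is clear for $i=1$. The group $H^3(BS;\zed)$ is dual to the Schur multiplier. It is zero for $S$ semidihedral. For $S$ dihedral it has order two, and the class $\beta w_2$ of the plane representation is non-zero on a four-subgroup.

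For $i\geq5$, let $S$ act on $S^3\subset\mathbb{C}^2$ by inducing a faithful character of the cyclic subgroup of index two. This subgroup acts freely, so stabilizers have order at most two. The non-free locus $Y$ is the disjoint union of the fixed circles of the non-central involutions. The setwise stabilizer of such a circle is the centralizer of the involution, which is a four-group. Hence $u$ maps to zero in the Borel cohomology $H^i_S(Y;\zed)$. Since $S^3/S$ has dimension $3$, $H_S^i(S^3,Y;\zed)=0$, so $u$ maps to zero in $H^i_S(S^3;\zed)$.

The Gysin sequence now gives $u=eu'$, where $e\in H^4(BS;\zed)$ is the Euler class. Each four-subgroup $V$ contains the centre, so has no fixed vector, and $\rho e|_V$ is a non-zero polynomial. Therefore $u'|_V=0$ for every $V$, and $u'=0$ by induction.
\end{proof}

\section{A growth obstruction}\label{sect:growth}

In this section and the next, $G$ is a finite group.

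\begin{nota}
Choose an embedding $G\subset Sp(N)$. The symplectic Pontryagin classes lift to classes $q_i\in ko^{4i}(BSp(N))$, since $BSp(N)$ has cells only in dimensions divisible by $4$ and $\pi_{4j-1}ko=0$. Denote by
\begin{enumerate}
\item $A\subset ko^*(BG_+)$ the subring generated by the restrictions of the $q_i$;
\item $A_V$ the image of $A$ in $H^*(BV_+;\field_p)$, for an elementary abelian $p$-subgroup $V$;
\item $g_n\in\pi_{a_n}E_n$ a generator;
\item $I_n(F)$ the image of $E_{n+1}^*(BG)\to E_n^*(BG)$.
\end{enumerate}
\end{nota}

The towers consist of $ko$-modules. For $z\in A$ of positive degree, there is thus a class $zg_n\in E_n^*(BG)$, and $c_n(zg_n)$ is the image of $z$ in $H^*(BG;\pi_{a_n}F)$. By Venkov's theorem (see \cite[Section 2]{quillen}), $H^*(BV_+;\field_p)$ is a finitely generated $A_V$-module.

Call a graded profinite abelian group \emph{bounded} if, for some $r$, it is topologically generated by $r$ elements in each degree. This property is inherited by closed subgroups, quotients and extensions. By the completion theorem \cite{as}, each $F^d(BG)$ is topologically finitely generated, so $F^*(BG)$ is bounded by periodicity. Level $n$ detection embeds $I_n(F)$ in $F^*(BG)$, and hence implies that $I_n(F)$ is bounded. The same holds for pro-$2$ factors under $2$-primary detection.

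\begin{lem}\label{lem:growth}
Suppose that $\pi_{a_{n+1}}F=\zed$ and that $V\cong(\zed/p)^2$ is a subgroup of $G$. Let $W$ be the image in $H^*(BV;\field_p)$ of $\im\theta_n\subset H^*(BG;\zed)$. If $W\cap A_V=0$, the pro-$p$ factor of $I_n(F)$ is unbounded.
\end{lem}

\begin{proof}
Up to a shift of degree, $c_{n+1}$ induces a continuous homomorphism
\[
I_n(F)\cong E_{n+1}^*(BG)/\im\delta_n\longrightarrow H^*(BV;\field_p)/W.
\]
The classes $zg_{n+1}$ show that its image contains a copy of $A_V$ in positive degrees. The dimensions of the homogeneous parts of $A_V$ are unbounded, because the finitely generated $A_V$-module $H^*(BV_+;\field_p)$ has dimension $d+1$ in degree $d$.
\end{proof}

\begin{prop}\label{prop:odd}
If $G$ contains $(\zed/p)^2$ with $p$ odd, then $KU$-detection fails for $BG$, as does $KO$-detection at levels $1$ and $2$.
\end{prop}

\begin{proof}
For $KU$, and for $KO$ with $n=2$, the operation $\theta_n$ has order two. So $W=0$ in Lemma \ref{lem:growth}. The maps $\KO3\to\KO2\to\KO1$ are $p$-local equivalences, so $I_1(KO)$ and $I_2(KO)$ have isomorphic pro-$p$ factors.
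\end{proof}

\begin{prop}\label{prop:42}
If $G$ contains $\zed/4\times\zed/2$, then $2$-primary $KU$-detection fails for $BG$, as does $2$-primary $KO$-detection at levels $1$, $2$ and $3$.
\end{prop}

\begin{proof}
Let $V$ be the four-subgroup of $\zed/4\times\zed/2$ and write $H^*(BV_+;\field)=\field[s,x]$, with $s$ corresponding to the first factor. Restriction from $\zed/4\times\zed/2$, and hence from $G$, has image in $B=\field[s^2,x]$. Every quaternionic representation of $V$ is a sum of representations $L\otimes\mathbb{H}$, with $L$ a real line, so that $A_V\subset\field[s^4,x^4]$.

The operation $Sq^1$ is injective on $B^{\mathrm{odd}}$, and $\rho$ is injective on $H^*(BV;\zed)$. It follows that $H^{\mathrm{odd}}(BG;\zed)$ restricts to zero on $V$. For $KU$, and for $KO$ with $n=3$, $\theta_n$ is an integral operation of odd degree. Thus $W$ vanishes in even degrees and Lemma \ref{lem:growth} applies.

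For $KO$ with $n=2$, one has $W\subset Sq^3B$ and
\[
Sq^3(s^{2a}x^{2b+1})=a\,s^{2a+2}x^{2b+2}+b\,s^{2a}x^{2b+4}.
\]
This has degree divisible by $4$ only if $a\equiv b\pmod2$. It vanishes if $a,b$ are even. For $a,b$ odd, the first monomial belongs to $\field[s^4,x^4]$, whereas the second monomials are pairwise distinct and do not. Hence $W\cap A_V=0$, and the lemma applies again.

For level $1$, take pro-$2$ factors throughout and suppose that $I_1(KO)$ is bounded. Let $M$ be the image of $\kappa:\KO2^*(BG)\to\KU2^*(BG)$. By Lemma \ref{lem:eta}(1), $R$ embeds $\KU2^*(BG)/M$ in a shift of $I_1(KO)$. The image of $M$ in $\KU1^*(BG)$ is $\kappa(I_1(KO))$. Both groups are bounded, so $I_1(KU)$ is bounded, contrary to what was proved above.
\end{proof}

\section{Undetected multiples of $\eta$}\label{sect:eta}

Here $F=KO$, and $G$ has a subgroup $H$ isomorphic to $Q_8$ or $D_8$, with centre $Z\cong\zed/2$. Write $\bar z$ for the image of $z\in A$ in $H^*(BH;\field)$.

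\begin{lem}\label{lem:z}
There is a fourth power $z\in A$ of degree $8k$, $k\geq2$, such that $\bar z|_Z\neq0$ and $\eta z=0$ in $KO^*(BG)$.
\end{lem}

\begin{proof}
Some $q_i$ is non-zero in $H^*(BZ;\field)$, by Venkov's theorem. By periodicity, the classes $\eta q_i^{4m}$ lie in the subgroup of $KO^{-1}(BG)$ annihilated by $2$, which is finite. They vanish on increasingly large skeleta, hence are zero for $m\gg0$.
\end{proof}

Fix such a class $z$. Suppose that $\omega\in\KO m^*(BG)$ satisfies $f_m\omega=0$ and has non-zero image in $\KO n^*(BH)$, where $n<m$. The image of $\omega$ in $\KO n^*(BG)$ then shows that $2$-primary level $n$ detection fails for $BG$. This will be applied to $zg_1$ and $zg_2$, whose periodic images $\eta z$ and $\eta^2z$ vanish. Non-vanishing on $BH$ is checked by two consequences of exactness:
\begin{enumerate}
\item[(a)] if $c_m\omega\notin\im\theta_{m-1}$, then $\omega$ has non-zero image in $\KO{m-1}^*(BH)$;
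\item[(b)] if $c_n$ maps onto $C_n^{d-1}(BH)$, then $\KO{n+1}^d(BH)\to\KO n^d(BH)$ is injective.
\end{enumerate}

\begin{prop}\label{prop:Q8}
If $G$ contains $Q_8$, then $2$-primary detection fails for $BG$ at every level.
\end{prop}

\begin{proof}
The cohomology of $H=Q_8$ is periodic, with periodicity class the Euler class $e$ of $Q_8\subset Sp(1)$. This class lifts to $ko^4(BH)$. Hence multiplication by $e$ preserves each $\im c_n$ and commutes with $Sq^2$. The group $H^2(BH;\field)$ is spanned by squares of degree one classes whose cubes vanish, so $Sq^2H^{8k-2}(BH;\field)=0$. Since $\bar z\neq0$, (a) applies to $zg_2$ and $zg_1$. Detection thus fails at levels $1$ and $0$.

The class $zg_1$ has degree $8k-1$. By (b), it remains non-zero at levels $-1$ and $-2$, provided that $c_{-1}$ maps onto $H^{8k-6}(BH;\zed)$ and $c_{-2}$ maps onto $H^{8k-8}(BH;\field)$. The second group is generated by a power of $e$, which lifts. The first is $e^{2k-2}H^2(BH;\zed)$, and every element of $H^2(BH;\zed)$ is inflated from a quotient $\zed/2$. The generator of $H^2(B\zed/2;\zed)$ is a $\theta_{-1}$-cycle, because $H^7(B\zed/2;\zed)=0$. It lifts by Theorem \ref{thm:powell} and Lemma \ref{lem:criterion}.
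\end{proof}

\begin{prop}\label{prop:D8}
If $G$ contains $D_8$, then $2$-primary detection fails for $BG$ at levels $0$, $1$ and $3$. If the Sylow $2$-subgroups of $G$ are dihedral, it also fails at level $2$.
\end{prop}

\begin{proof}
For $H=D_8$, one has $H^*(BH_+;\field)=\field[x,y,w]/(xy)$, where $x+y$ and $w$ are the Stiefel--Whitney classes of the plane representation. The kernel of restriction to $Z$ is $\mm=(x,y)$, and its powers are stable under the Steenrod operations. For $i\geq1$,
\[
Sq^1(x^iw^j)=(i+j)x^{i+1}w^j,\qquad
Sq^2(x^iw^j)=\tbinom{i+j}{2}x^{i+2}w^j+jx^iw^{j+1}.
\]
The same formulae hold for $y$, and for $i=0$ with $x$ replaced by $x+y$. As $z$ is a fourth power, $\bar z\equiv w^{4k}$ modulo $\mm^4$.

Modulo $\mm^4$, $H^{8k-2}(BH;\field)$ is spanned by $w^{4k-1}$, $x^2w^{4k-2}$ and $y^2w^{4k-2}$. The operation $Sq^2$ kills the last two and sends the first to $w^{4k}+(x^2+y^2)w^{4k-1}$. Hence $\bar z\notin\im Sq^2$. By (a), detection fails at levels $1$ and $0$.

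The $Sq^1$-cycles of degree $8k-6$ are spanned by the $x^iw^j$ and $y^iw^j$ with $j$ even and $i\equiv2\pmod4$. For these exponents,
\[
x^iw^j=Sq^3(x^{i-1}w^{j-1})\quad(j\geq2),\qquad x^{8k-6}=Sq^3(x^{8k-9}),
\]
and similarly for $y$. So $\theta_{-2}=\beta Sq^2$ maps onto $H^{8k-6}(BH;\zed)/2$, and hence onto the finite $2$-group $H^{8k-6}(BH;\zed)$. The same is then true of $c_{-1}$. By (b), $zg_1$ remains non-zero at level $-1\equiv3$.

Finally, suppose that $H$ lies in a dihedral Sylow subgroup $S$. An embedding $S\subset SO(3)$ defines a class in $\KO2^0(BS)=[BS,BSO]$ whose image under $c_2$ is $w_2$. Let $\xi\in\KO2^0(BG)$ be its transfer, and compute $c_2\xi|_Z$ by the double coset formula. Free $Z$-orbits in $G/S$ contribute zero. There is an odd number of fixed points, and each contributes the class $w_2$ of a half-turn, which is non-zero. Thus $c_2\xi|_H$ is the sum of $w$ and a combination of $x^2$ and $y^2$.

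Set $\omega=\lambda(z\xi)\in\KO3^{8k-1}(BG)$. Then $f_3\omega=\eta z\cdot f_2\xi=0$, and Lemma \ref{lem:eta}(2) gives
\[
\rho c_3\omega|_H=\bar z\,Sq^1w\equiv(x+y)w^{4k+1}\not\equiv0\pmod{\mm^2}.
\]
On the other hand, $H^{8k}(BH;\field)\subset\field w^{4k}+\mm^2$ and $Sq^3(w^{4k})=0$, so that $Sq^3H^{8k}(BH;\field)\subset\mm^2$. By (a), detection fails at level $2$.
\end{proof}

\section{Detection for finite groups}\label{sect:finite}

\begin{lem}\label{lem:groups}
A finite $2$-group $S$ with no subgroup $\zed/4\times\zed/2$ is cyclic, elementary abelian, dihedral, semidihedral or generalized quaternion.
\end{lem}

\begin{proof}
If every abelian normal subgroup is cyclic, then $S$ is cyclic, dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{gorenstein}. Otherwise, choose a non-cyclic maximal abelian normal subgroup $V$. It is its own centralizer and, by hypothesis, is elementary abelian.

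If $S\neq V$, a subgroup containing $V$ with index two is non-abelian, so contains an element $g$ of order $4$. The hypothesis gives $C_V(g)=\langle g^2\rangle$. Since $g$ acts on $V$ as an involution, $V$ has rank $2$. Then $S/V$ embeds in $GL_2(\field)$, and $S\cong D_8$.
\end{proof}

\begin{thm}\label{thm:two}
For a finite group $G$, the following conditions on $BG$ and the $2$-localized Postnikov tower of $KO$ are equivalent:
\begin{enumerate}
\item detection holds at all levels;
\item homological detection holds at all levels;
\item detection holds at some level $n\not\equiv0\pmod4$;
\item homological detection holds at some level $n\not\equiv3\pmod4$;
\item the Sylow $2$-subgroups of $G$ are cyclic or elementary abelian.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:duality} gives $(1)\Leftrightarrow(2)$ and $(3)\Leftrightarrow(4)$, and $(1)\Rightarrow(3)$ is clear. Theorem \ref{thm:powell}, Proposition \ref{prop:cyclic} and Lemma \ref{lem:transfer} give $(5)\Rightarrow(1)$.

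Suppose that (5) fails. Semidihedral and generalized quaternion groups contain $Q_8$. By Lemma \ref{lem:groups}, a Sylow $2$-subgroup therefore contains $\zed/4\times\zed/2$, contains $Q_8$, or is dihedral. Then (3) fails, by Proposition \ref{prop:42}, \ref{prop:Q8} or \ref{prop:D8} respectively.
\end{proof}

\begin{thm}\label{thm:main}
For a finite group $G$, the following conditions on $BG$ and the Postnikov tower of $KO$ are equivalent:
\begin{enumerate}
\item detection holds at all levels;
\item homological detection holds at all levels;
\item detection or homological detection holds for $ko\langle1\rangle$ or for $ko\langle2\rangle$;
\item the Sylow $2$-subgroups of $G$ are cyclic or elementary abelian, and the Sylow subgroups of odd order are cyclic.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(4)\Rightarrow(1)\Leftrightarrow(2)\Rightarrow(3)$ are obtained as above. If (3) holds, detection holds at level $1$ or $2$, by Proposition \ref{prop:duality}. Theorem \ref{thm:two} gives the condition at $2$, and Proposition \ref{prop:odd} excludes $(\zed/p)^2$ for $p$ odd. A $p$-group of odd order without such a subgroup is cyclic \cite[Theorem 5.4.10]{gorenstein}.
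\end{proof}

\begin{rem}
For example, detection holds at all levels for $A_4$, $SL_2(\field_{2^k})$ and the Janko group $J_1$, and at no level for the symmetric group $\Sigma_4$.

It is not decided here whether level $0$ can be allowed in Theorem \ref{thm:two}(3). By Section \ref{sect:eta}, an exception would contain $\zed/4\times\zed/2$, but neither $D_8$ nor $Q_8$. The case of $ko$-homology is covered by condition (4) of that theorem.
\end{rem}

\begin{thm}\label{thm:ku}
For a finite group $G$, the following conditions are equivalent:
\begin{enumerate}
\item $ku^*(BG)\to KU^*(BG)\oplus H\zed^*(BG)$ is injective;
\item $ku_*(BG)\to KU_*(BG)\oplus H\zed_*(BG)$ is injective;
\item $G$ contains neither $\zed/4\times\zed/2$ nor $(\zed/p)^2$ with $p$ odd;
\item the Sylow $2$-subgroups are among the groups listed in Lemma \ref{lem:groups}, and the Sylow subgroups of odd order are cyclic.
\end{enumerate}
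\end{thm}

\begin{proof}
Proposition \ref{prop:duality} gives $(1)\Leftrightarrow(2)$, and Propositions \ref{prop:odd} and \ref{prop:42} give $(1)\Rightarrow(3)$. The group theory above gives $(3)\Rightarrow(4)$. Finally, $(4)\Rightarrow(1)$ by Theorem \ref{thm:powell}, Proposition \ref{prop:maxclass} and Lemma \ref{lem:transfer}.
\end{proof}

The $KO$-characteristic classes of an element of $MSpin_*(BG)$ are its images in $KO_*(BG)$ under the maps $\pi^J:MSpin\to KO$ defined by monomials in the $KO$-Pontryagin classes. Its Stiefel--Whitney classes are its images under the maps $MSpin\to\Sigma^jH\field$. By \cite{abp}, $MSpin$ splits $2$-locally as a wedge of suspensions of $H\field$ and of spectra $\KO n$ with $n$ even, one of which is $ko$. The projections to the latter summands are lifts of maps $\pi^J$.

\begin{cor}\label{cor:spin}
For a finite group $G$, the elements of $MSpin_*(BG)_{(2)}$ are determined by their $KO$-characteristic classes and Stiefel--Whitney classes if and only if the Sylow $2$-subgroups of $G$ are cyclic or elementary abelian.
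\end{cor}

\begin{proof}
Localize at $2$. For sufficiency, it must be shown for $n=0,2$ that $f_n$ and the mod-$2$ reduction of $c_n$ are jointly injective on $\KO n_*(BG)$. By transfer, $G$ may be taken to be a $2$-group. Theorem \ref{thm:two} gives the result for $n=2$. It also does so for $n=0$ and $G$ elementary abelian, since $\rho$ is then injective. Let $G$ be cyclic and let $x\in ko_d(BG)$ satisfy $f_0x=0$. If $d$ is even, then $c_0x=0$, so $x=0$. If $d$ is odd, homological level $-1$ detection shows that $x$ maps to zero in $\KO{-1}_d(BG)$. It thus comes from $H_{d+5}(BG;\zed)=0$.

If the Sylow condition fails, Theorem \ref{thm:two} provides $0\neq x\in ko_*(BG)$ killed by $f_0$ and $c_0$. Regard $x$ as a bordism class by the splitting. It lifts to $\KO1$, so is killed by every map $ko\to\Sigma^jH\field$. It also lifts to $\Phi\wedge BG$, where $\Phi$ is the fibre of $f_0$. As $\Phi$ is bounded above, $\Phi\wedge BG$ is built by extensions and colimits from torsion Eilenberg--MacLane spectra, and so is $KO$-acyclic. Every map from it to the $KO$-module $KO\wedge BG$ is null. Hence $x$ is killed by every map $ko\to KO$, and all its characteristic classes vanish.
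\end{proof}

\section{Detection for the classical groups}\label{sect:classical}

In this section, spectra are localized at $2$, and \emph{module} means a bounded-below $ko$-module of finite type. For modules $M$ and $E$, write $E^*(M)=\pi_{-*}F_{ko}(M,E)$, and similarly for $E=KO$. This defines detection for $M$; for $M=ko\wedge X$, it is $2$-primary detection for $X$. The cohomology $H^*M:=H\field^*(M)$ is a module over $\cala(1)$, the algebra generated by $Sq^1$ and $Sq^2$. One has (cf. \cite{bruner_post})
\[
H^*H\field=\cala(1),\quad H^*\KO1=\Sigma\cala(1)/(Sq^2),\quad H^*\KO2=\Sigma^2\cala(1)/(Sq^3).
\]
The last module has basis $\iota$, $Sq^1\iota$, $Sq^2\iota$, $Sq^2Sq^1\iota$, $Sq^2Sq^2\iota$, in degrees $2,\dots,6$. Its homologies for the Milnor primitives $Q_0$ and $Q_1$ (the Margolis homologies) are both spanned by $Sq^2\iota$. Since $H^3\KO1=0$, Lemma \ref{lem:eta}(1) shows that $\kappa$ pulls the fundamental class of $\KU2$ back to $Sq^2\iota$.

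\begin{nota}
Let $P=B\zed/2$. Write $M\rightsquigarrow N$ if $M$ is equivalent to the wedge of $N$ with suspensions of $H\field$. Recall that $ku\simeq ko\wedge C\eta$; let $1$ and $b=Sq^2(1)$ be the basis of $H^*ku$.
\end{nota}

\begin{lem}\label{lem:split}
Let $\varphi:M\to N$ induce isomorphisms on both Margolis homologies. If $\varphi^*$ is injective, or if $H^*N$ has no free summand, then $M\rightsquigarrow N$.
\end{lem}

\begin{proof}
By the theorem of Adams and Margolis, $\varphi^*$ is a stable isomorphism of $\cala(1)$-modules, and a stable isomorphism whose source has no free summand is injective (see \cite[Section 2]{bruner_idem}). The cokernel has trivial Margolis homologies, so is free. Lifts of a basis extend $\varphi$ to a map $M\to N\vee\bigvee\Sigma^{d_i}H\field$. This is an isomorphism in cohomology, hence an equivalence.
\end{proof}

\begin{lem}\label{lem:smash}
For $r\geq1$,
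\begin{gather*}
ko\wedge P^{\wedge(r+2)}\rightsquigarrow\KO2\wedge P^{\wedge r},\qquad
ku\wedge P^{\wedge(r+1)}\rightsquigarrow\Sigma^2ku\wedge P^{\wedge r},\\
C\eta\wedge\KO2\rightsquigarrow\Sigma^4ku.
\end{gather*}
\end{lem}

\begin{proof}
The module $H^*(P;\field)=x\field[x]$ is $Q_0$-acyclic, with $Q_1$-homology spanned by $x^2$. The product of the two reduced line bundles gives $ko\wedge P\wedge P\to\KO2$, with $\iota\mapsto x_1x_2$. The Euler class of the complexified line bundle gives $ku\wedge P\to\Sigma^2ku$, with $1\mapsto1\otimes x^2$ and $b\mapsto b\otimes x^2+1\otimes x^4$. By inspection, both maps are injective in cohomology and are isomorphisms on $Q_1$-homology. After smashing with $P^{\wedge r}$, Lemma \ref{lem:split} applies.

The $ku$-linear extension $C\eta\wedge\KO2\to\Sigma^4ku$ of $\kappa$ sends $1$ to $1\otimes Sq^2\iota$ and $b$ to $b\otimes Sq^2\iota+1\otimes Sq^2Sq^2\iota$. It also satisfies the hypotheses of Lemma \ref{lem:split}.
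\end{proof}

\begin{prop}\label{prop:blocks}
Detection holds at all levels for $H\field$ and for $N\wedge P^{\wedge r}$, where $N\in\{ko,\KO2,ku\}$ and $r\geq0$.
\end{prop}

\begin{proof}
Write $H\field\simeq ko\wedge A_1$, where $A_1$ is a finite spectrum with cohomology $\cala(1)$ \cite{dm}. The spectrum $F_{ko}(H\field,\KO n)\simeq\KO n\wedge DA_1$ is an $H\field$-module, so its mod-$2$ Hurewicz map is injective. The maps of the tower vanish in mod-$2$ homology, and therefore on $\KO{n+1}^*(H\field)$. Hence each $c_n$ is injective.

For $r=0$, use Lemma \ref{lem:criterion}, whose proof applies to modules. The module $N$ has cells in the degrees of $H^*N$. Let $0\neq u\in C_n^d(N)$ be a $\theta_n$-cycle, of cohomological degree $j=d+a_n$. Then $\delta_nu$ lifts to $\KO{n+2}^{d+1}(N)$. This group vanishes if $j+1+a_{n+2}-a_n$ exceeds the dimension of the top cell. For $n\equiv0,1,2,3$, this number is $j+3$, $j+4$, $j+7$, $j+6$ respectively. This settles $ko$ and $ku$, and $\KO2$ for $n\equiv2,3$. For $\KO2$ and $n\equiv0,1$, both $\rho$ and $Sq^2$ are injective in degrees at most $3$. So $j\geq4$, which suffices.

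Let $r\geq1$. The case $N=ko$ follows from Theorem \ref{thm:powell}, since $P^{\wedge r}$ is a stable retract of $B(\zed/2)^r$. Lemma \ref{lem:smash} gives the case $N=\KO2$, and reduces $N=ku$ to the spectrum $X=C\eta\wedge P$. Here $H^{\mathrm{odd}}(X;\zed)=0$, so $\rho$ is surjective in even degrees and $\beta$ is injective in odd degrees. Moreover $(H^*(X;\field),Sq^2)$ is the cone of the identity of the complex $(H^*(P;\field),Sq^2)$, and so is exact. Thus $\calh_n^d(X)=0$ for $d$ odd, and Lemma \ref{lem:lift} applies.
\end{proof}

\begin{lem}\label{lem:margolis}
Both Margolis homologies of $H^*(BSO(2m+1)_+;\field)$ have Poincar\'e series $\prod_{j=1}^m(1-t^{4j})^{-1}$. The $Q_0$-homology of $H^*(BO(k)_+;\field)$ is spanned by squares.
\end{lem}

\begin{proof}
The monomial symmetric functions form a basis of $H^*(BO(k)_+;\field)$, indexed by multisets of $k$ exponents. For $i=0,1$, pair each odd exponent $a$ with $a+|Q_i|$. The unpaired exponents are $0$ for $Q_0$, and $0,2$ for $Q_1$.

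After summing over $k$, the $Q_i$-complex is a tensor product. It has a factor with zero differential for each unpaired exponent. For each pair, it has a factor with basis $[r,s]$, recording the two multiplicities, and differential $[r,s]\mapsto(s+1)[r-1,s+1]$. The homology of this factor has basis the $[0,s]$ with $s$ even. Hence the $Q_i$-homology has a basis indexed by the multisets of even exponents in which every paired exponent has even multiplicity. This proves the second statement.

If $k=2m+1$, exactly one unpaired exponent has odd multiplicity. Removing one copy leaves $m$ pairs of equal even exponents. The series for $BO(2m+1)$ is therefore the stated product for $Q_0$, and $1+t^2$ times it for $Q_1$. Now use $O(2m+1)=SO(2m+1)\times\zed/2$ and the K\"unneth theorem.
\end{proof}

\begin{prop}\label{prop:splittings}
\
\begin{enumerate}
\item If $L$ is a finite product of groups $SO(2m+1)$, then $ko\wedge BL_+\rightsquigarrow N$, where $N$ is a wedge of suspensions of $ko$ and $\KO2$.
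\item The modules $ko\wedge BU(k)_+$ and $ko\wedge BSp(k)_+$ are wedges of suspensions of $ko$ and $ku$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The $KO$-Pontryagin class $\pi^j\in KO^0(BSO)$ has filtration $4j$ for $j$ even and $4j-2$ for $j$ odd \cite[Theorem 2.1]{abp}. It therefore lifts to $\KO{2j}$. The product $\KO{2i}\wedge\KO{2j}\to KO$ lifts to $\KO{2i+2j}$: this follows from connectivity unless $i,j$ are both odd, in which case the only obstruction lies in $\mathrm{Hom}(\zed/2,\zed_{(2)})=0$.

Give $\pi^j$ weight $j$, and consider the monomials $\pi^J$ in the classes $\pi^1,\dots,\pi^m$ of the various factors of $L$. Their lifts define a map
\[
\varphi:ko\wedge BL_+\to N=\bigvee_J\KO{2|J|},
\]
where $|J|$ is the weight. Both Margolis homologies of the summand indexed by $J$ are spanned by the pullback $u_J$, under $\kappa$, of the fundamental class of $\KU{2|J|}$.

Let $T\subset L$ be a maximal torus. On the torus of a factor, $\pi^j$ complexifies to the $j$th elementary symmetric function of the $L_i+L_i^{-1}-2$, where the $L_i$ are the standard line bundles. The leading term of its Chern character is the $j$th elementary symmetric function of the squares of their Euler classes. So $\varphi^*u_J$ restricts on $BT$ to the corresponding monomial in these functions, reduced modulo $2$. These monomials are linearly independent, and $Q_0,Q_1$ vanish on $H^*(BT;\field)$. Hence $\varphi^*$ is injective on both Margolis homologies, and bijective by Lemma \ref{lem:margolis}. Lemma \ref{lem:split} applies, as $H^*N$ has no free summand.

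(2) Every cohomology class of $BSp(k)$ lifts to $ko$, which gives the splitting in that case. The $\cala(1)$-module $H^*(BU(k)_+;\field)$ is concentrated in even degrees. It is thus a sum of suspensions of $\field$ and $H^*ku$, where the former are generated by any representatives of a basis of the $Sq^2$-homology. The $Sq^2$-complex is the $Q_0$-complex of $BO(k)$ with degrees doubled. By Lemma \ref{lem:margolis}, the representatives can be taken to be squares. These are restricted from $BSp(k)$, so lift to $ko$; all classes lift to $ku$. The lifts of the generators define a map to a wedge which is an isomorphism in cohomology.
\end{proof}

\begin{thm}\label{thm:classical}
Let $G$ be a finite product of groups of the form $O(k)$, $SO(2k+1)$, $U(k)$ and $Sp(k)$, and of finite groups with elementary abelian Sylow $2$-subgroups. Then $2$-primary detection holds for $BG$ at every level of the Postnikov tower of $KO$.
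\end{thm}

\begin{proof}
The space $BO(2k)_+$ is a stable retract of $BO(2k+1)_+$ \cite[Theorem 4.1]{mp}, and $O(2k+1)=SO(2k+1)\times\zed/2$. Using the transfer for the finite factors, one may thus assume that $G$ is the product of a group $L$ as in Proposition \ref{prop:splittings}(1) with copies of $\zed/2$, unitary groups and symplectic groups.

Let $\mathcal{W}$ be the class of modules which are wedges of suspensions of those listed in Proposition \ref{prop:blocks}. Detection holds at all levels for each of its members, and it contains $ko\wedge BL_+$. It is closed under smashing with $P_+$. It is also closed under smashing with $C\eta$, by Lemma \ref{lem:smash} and the equivalence $ku\wedge C\eta\simeq ku\vee\Sigma^2ku$. By Proposition \ref{prop:splittings}(2), it is therefore closed under smashing with $BU(k)_+$ and $BSp(k)_+$. Hence $ko\wedge BG_+$ belongs to $\mathcal{W}$.
\end{proof}

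\end{document}
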